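\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Touring a Sequence of Intersecting Convex Polygons\\ in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two points and a sequence of convex polygons, the touring polygons
problem asks for a shortest path between the points that visits the polygons
in order. Each leg of the path may be confined to a simple polygon, called a
fence. We give an exact deterministic algorithm that takes
$O(n+mk\log^2(n+m))$ time for $k$ arbitrarily intersecting convex polygons
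with $m$ vertices in total and fences with $n$ vertices in total. The best
previous bound, $O((n+m)k^2)$, is within a logarithmic factor of the one
obtained by Dror, Efrat, Lubiw and Mitchell in 2003. Up to logarithmic factors,
our algorithm removes the factor of $k$ that separated their bounds for
intersecting and for disjoint polygons. For $k$ segments, lines or
half-planes, the running time drops from $O(k^3)$ to $O(k^2\log^2 k)$.
\end{abstract}

\section{Introduction}
Let $s$ and $t$ be two points and $P_1,\ldots,P_k$ be convex polygons in the
plane. A \emph{tour} is a path from $s$ to $t$ that passes through points
$x_1\in P_1,\ldots,x_k\in P_k$ in this order. We call these points the
\emph{contact points}. The polygons may intersect, and consecutive contact
points may coincide. In the general form of the problem we are also given
simple polygons $F_0,\ldots,F_k$, called \emph{fences}, with
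$P_i\cup P_{i+1}\subseteq F_i$, where $P_0=\{s\}$ and $P_{k+1}=\{t\}$. The part
of the tour between its contacts with $P_i$ and $P_{i+1}$ must then stay in
$F_i$. The \emph{touring polygons problem} asks for a shortest tour.

This paper is about solving the problem exactly when the polygons intersect.
We write $m$ for the total number of vertices of $P_1,\ldots,P_k$, $n$ for the
total number of vertices of the distinct fences, and $N$ for $n+m$. Without
fences, the problem is the offline version of convex body
chasing~\cite{FL} with a prescribed final position. With intersecting
half-planes as the input, it is a subroutine for computing minimum-perimeter
intersecting polygons~\cite{ABKS}.

Dror, Efrat, Lubiw and Mitchell~\cite{DELM} introduced the problem in 2003 as a
common generalization of several route problems in simple polygons. They gave
an $O(mk\log(m/k))$-time algorithm for disjoint convex polygons without fences
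and an $O(Nk^2\log N)$-time algorithm for intersecting convex polygons with
fences, where every fence is counted separately. They also proved that the
problem is NP-hard for nonconvex polygons. In 2017, Tan and Jiang~\cite{TJ}
reduced the two bounds to $O(mk)$ and $O(Nk^2)$.

Other work concerns approximation~\cite{PM,QQ} or a different metric. Most
recently, Casel et al.~\cite{Casel} studied orthogonal polygons under the
Manhattan distance, and they quote the bounds of Dror et al.\ for the Euclidean
problem. To our knowledge it has remained open whether intersecting polygons
can be toured in subcubic time, even when there are no fences and every polygon
is a half-plane.

\paragraph{Our results.}
We show that they can. Our algorithms are deterministic and need no general
position assumption. They compute the contact points and the length of a
shortest tour in
\begin{itemize}
\item $O(n+mk\log^2N)$ time for intersecting convex polygons with fences,
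\item $O(mk\log m+k^2\log^2m)$ time for intersecting convex polygons without
  fences, and
\item $O(k^2\log^2k)$ time for $k$ segments, rays, lines or half-planes.
\end{itemize}
The size of the fences enters the first bound only through an additive linear
term and through logarithms. In particular, the running time is linear, and
hence optimal, when $mk\le n/\log^2n$. The tour itself can be reported in
additional time linear in its number of edges.

Two features of the algorithm of Dror et al.\ are not covered here. It lets a
polygon be nonconvex where it runs along a fence, whereas we require every
$P_i$ to be convex. It also yields a data structure for fast queries with a new
endpoint $t$, whereas we solve the problem for one endpoint.

\subsection{Outline}
Dror et al.\ build a \emph{last-step map} for each polygon. The map tells how
the shortest path that visits $P_1,\ldots,P_i$ and ends at a given point leaves
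$P_i$. It is bounded by rays that start at the vertices of $P_i$ and at points
where $\bd P_i$ crosses the boundaries of earlier polygons. There can be
$\Theta(mk)$ such points in total, and the rays at each of them are found by a
query that may visit all earlier maps. This is the source of the factor $mk^2$.

We take our starting point from the work of Oh and Ahn~\cite{OA} on geodesic
Voronoi diagrams (see also~\cite{BW}). They compute only the \emph{topological
structure} of a diagram and leave its geometry implicit. When a piece of
geometry is needed, they locate it by comparisons, and they access the
surrounding polygon only through shortest path and ray-shooting queries. We do
the same for last-step maps. We never compute their rays. For each edge of a
polygon we keep only the sorted crossing points and, between consecutive ones,
one bit that says whether optimal paths reflect there or pass through. The
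distinction between these two behaviors, and the idea of tracing a query
backward through reflections, are due to Dror et al.

Two observations make this structure sufficient and cheap to compute. First,
although the bits do not directly give the direction of an optimal path, they
let us \emph{compare} this direction with any given line in $O(k\log N)$ time
(Section~\ref{sec:compare}). Second, almost all bits follow from a local rule.
Between two consecutive reflecting edges met by a line, the optimal paths cross
the line toward the side on which these two edges diverge. As a result, two
comparisons determine all $O(k)$ bits of an edge (Section~\ref{sec:build}).
Finally, we recover the tour from the comparisons by parametric
search~\cite{Megiddo} (Section~\ref{sec:tour}).

\section{Preliminaries}
Until Section~\ref{sec:nofence}, each of $P_1,\ldots,P_k$ is bounded and has a
nonempty interior, and none of its vertices has angle $\pi$. All polygons and
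fences are closed sets. As in earlier work, the model of computation is the
real RAM. We assume that it can compute the roots of polynomials of constant
degree.

Let $\pi_i(x,y)$ be the shortest path in $F_i$ from $x$ to $y$, and let
$d_i(x,y)$ be its length. We use the following standard facts. The path
$\pi_i(x,y)$ is unique, bends only at vertices of $F_i$, depends continuously
on $x$ and $y$, and lies in the convex hull of any path in $F_i$ from $x$ to
$y$. Along a segment in $F_i$, the function $d_i(\cdot,x)$ consists of finitely
many pieces, each a constant plus the Euclidean distance to a fixed point. The
space $(F_i,d_i)$ is CAT(0)~\cite{Bishop}. Hence, if two points move at constant
speeds along shortest paths, their distance is a convex function of
time~\cite[Proposition~II.2.2]{BH}.

\paragraph{Data structures for the fences.}
We triangulate each distinct fence~\cite{Chazelle} and preprocess it for point
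location~\cite{Kirkpatrick}, ray shooting~\cite{HS} and two-point shortest path
queries~\cite{GH,Hershberger}. This takes $O(n)$ time in total, and each query
takes $O(\log n)$ time. A shortest path query gives the length of the path and
its first and last segments. By binary search, we can also locate a point in
$P_i$, or intersect a line with $P_i$, in $O(\log m)$ time. All these query
algorithms branch only on the signs of polynomials of constant degree in the
coordinates of the query.

\paragraph{Distance functions.}
For $x\in F_i$, define
\[
f_0(x)=d_0(s,x),\qquad
f_i(x)=\min_{z\in P_i}\bigl(f_{i-1}(z)+d_i(z,x)\bigr)\quad(1\le i\le k).
\]
A shortest tour has length $f_k(t)$. If $z$ attains the minimum, we call $z$ a
\emph{minimizer} for $x$ and $\pi_i(z,x)$ a \emph{last leg} of $x$. For $i=0$,
the last leg is $\pi_0(s,x)$. If $x'$ lies on a last leg of $x$, the triangle
inequality shows that the part of the leg up to $x'$ is a last leg of $x'$, and
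that $f_i(x)=f_i(x')+d_i(x',x)$.

\begin{lemma}\label{lem:convex}
The function $f_i$ is $1$-Lipschitz with respect to $d_i$ and is convex along
every shortest path in $F_i$. For $i\ge1$, it agrees with $f_{i-1}$ on $P_i$.
\end{lemma}
\begin{proof}
The claims on $f_0$ follow from the facts above. Let $i\ge1$. A segment in $P_i$
is a shortest path in both $F_{i-1}$ and $F_i$, so by induction $f_{i-1}$ is
convex and $1$-Lipschitz on $P_i$. Thus every point of $P_i$ is a minimizer for
itself. The function $f_i$ is $1$-Lipschitz because it is a minimum of
$1$-Lipschitz functions. Let $z$ and $z'$ be minimizers for $x$ and $x'$. For
$\lambda\in[0,1]$, let $x_\lambda$ and $z_\lambda$ move at constant speeds along
$\pi_i(x,x')$ and $zz'$. Then $f_{i-1}(z_\lambda)+d_i(z_\lambda,x_\lambda)$ is
convex in $\lambda$, is at least $f_i(x_\lambda)$, and equals it at both ends.
\end{proof}

\begin{lemma}\label{lem:direction}
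Let $x\in F_i\setminus P_i$ be a point that is not a vertex of $F_i$. All last
legs of $x$ arrive at $x$ in the same direction, a unit vector $u_i(x)$, and
$u_i$ is continuous at $x$. If $x$ is interior to $F_i$, then
$\nabla f_i(x)=u_i(x)$. If $x$ lies on an edge of $F_i$, the derivative of $f_i$
along that edge at $x$ is the component of $u_i(x)$ along it.
\end{lemma}
\begin{proof}
Let $D$ be a small neighborhood of $x$ in $F_i$ that is a disk or a half-disk
and avoids $P_i$ and the vertices of $F_i$. Let a last leg arrive in direction
$u$, and let $q\ne x$ be a point of $D$ on its last segment. On $D$, the convex
function $f_i$ is at most $f_i(q)+\|\cdot-q\|$, with equality at $x$. This upper
bound is smooth at $x$ and has gradient $u$. So along every line through $x$
that stays in $D$ near $x$, the function $f_i$ is differentiable at $x$, and its
derivative is the component of $u$ along the line. If $x$ is an interior point,
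this gives $\nabla f_i(x)=u$. If $x$ is on an edge of $F_i$, it determines the
component of $u$ along the edge, and hence $u$, since $u$ does not point into
the interior of $F_i$.

For continuity, take points converging to $x$ and pass to a subsequence whose
minimizers converge. The corresponding last legs converge to a last leg of $x$.
They do not bend in $D$, so their final directions converge to $u_i(x)$.
\end{proof}

\section{Topological Structures of Last-Step Maps}
In this section we describe what happens to optimal paths at an edge, and define
the information that we store. Let $e$ be an edge of $P_i$. Let $\tau_e$ be a
unit vector along $e$ and $\nu_e$ be the outward unit normal. Let $\rho_e$ be
the reflection in the line of $e$, which we apply to vectors as well as to
points and lines.

The \emph{corners} of $e$ are the endpoints of the nonempty segments $e\cap P_j$
for $0\le j\le i$, where a segment may be a single point. There are $O(k)$
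corners, and they include the endpoints of $e$. Suppose that $y\in e$ is not a
corner. Then each $P_j$ with $j<i$ misses $y$, or contains $y$ in its interior,
or has $y$ in the relative interior of an edge collinear with $e$. Let $\ell<i$
be the largest index with $y\notin P_\ell$. It exists because $y\ne s$. We call
$y$ \emph{ordinary} if, besides not being a corner, it is a vertex of neither
$F_i$ nor $F_\ell$.

Let $y$ be ordinary, and let $D$ be the intersection of $P_i$ with a
sufficiently small disk centered at $y$. The \emph{predecessor} of $y$ is the
largest index $j<i$ with $D\not\subseteq P_j$. We have
$D\subseteq P_{j+1}\subseteq F_j$, and $f_{i-1}=f_j$ on $D$ by
Lemma~\ref{lem:convex}. There are two possibilities.
\begin{enumerate}
\item[(A)] $y\notin P_j$, so $j=\ell$.
\item[(B)] $y$ lies on an edge $e'$ of $P_j$ that is collinear with $e$, and
  $P_j$ is on the outer side of $e$. Then $y$ is interior to $F_j$ and is an
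  ordinary point of $e'$.
\end{enumerate}
Case (B) occurs only when two edges overlap.

By induction on $i$, we attach two unit vectors to $y$. We set
$\inn_e(y)=u_j(y)$ in Case (A) and $\inn_e(y)=\out_{e'}(y)$ in Case (B). We let
$\out_e(y)$ be the one of $\inn_e(y)$ and $\rho_e\,\inn_e(y)$ that has a
nonnegative inner product with $\nu_e$. The next lemma is the reflection law in
the form that we need.

\begin{lemma}\label{lem:edge}
Let $y$ be an ordinary point of an edge $e$ of $P_i$.
\begin{enumerate}
\item[(a)] The gradient of $f_{i-1}$ tends to $\inn_e(y)$ as $y$ is approached
  from the interior of $P_i$.
\item[(b)] The derivative of $f_{i-1}$ along $e$ at $y$ is
  $\inn_e(y)\cdot\tau_e=\out_e(y)\cdot\tau_e$.
\item[(c)] If $y$ is interior to $F_i$, then $u_i$ tends to $\out_e(y)$ as $y$
  is approached from outside $P_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i$. Since $f_{i-1}=f_j$ on $D$, parts (a) and (b) follow
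from Lemma~\ref{lem:direction} in Case (A), and from parts (c) and (b) for $e'$
in Case (B).

For (c), note that $f_i$ is convex on a disk around $y$. Any limit point of
$u_i(x)=\nabla f_i(x)$ is therefore a unit subgradient of $f_i$ at $y$. As
$f_i=f_{i-1}$ on $e$, its $\tau_e$-component is the one given in (b). It remains
to check that its $\nu_e$-component is nonnegative. Let $x\notin P_i$ be close
to $y$, and let $z$ be a minimizer for $x$. The segments $zy$ and $yx$ lie in
$F_i$, so $\pi_i(z,x)$ lies in the triangle $zyx$. The point $x$ is extreme in
this triangle in direction $\nu_e$. Hence $u_i(x)\cdot\nu_e\ge0$.
\end{proof}

The \emph{topological structure} of $P_i$ stores, for every edge $e$, the
corners of $e$ in sorted order and a label for each open interval between
consecutive corners. The label is \emph{reflecting} or \emph{passing}, and for
every ordinary point $y$ of the interval it must satisfy
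\[
\inn_e(y)\cdot\nu_e\le0\ \text{ if reflecting},\qquad
\inn_e(y)\cdot\nu_e\ge0\ \text{ if passing}.
\]
Thus $\out_e(y)=\rho_e\,\inn_e(y)$ on a reflecting interval, and
$\out_e(y)=\inn_e(y)$ on a passing one. We show in Section~\ref{sec:build} that
such labels exist. The topological structures of all polygons have total size
$O(mk)$.

\section{Comparing the Direction of an Optimal Path with a Line}
\label{sec:compare}
Call a point \emph{special} if it is a corner of an edge, a vertex of a fence,
or $s$. A line is \emph{$r$-generic} if no composition of at most $r$
reflections $\rho_e$, including the empty one, maps it to a line through a
special point. Such a line meets the edges of the polygons only transversally
and at ordinary points. There are finitely many special points and finitely many
compositions. So among the lines of any fixed direction, all but finitely many
are $k$-generic.

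\begin{lemma}\label{lem:trace}
Suppose that the topological structures of $P_1,\ldots,P_i$ are available, and
let $L$ be an $i$-generic line with normal vector $\eta$. Each of the following
numbers is nonzero, and its sign can be computed in $O((i+1)\log N)$ time:
\begin{enumerate}
\item[(a)] $u_i(x)\cdot\eta$, for a given point $x\in L\cap(F_i\setminus P_i)$;
\item[(b)] $\out_e(y)\cdot\eta$, for a given point $y\in L$ on an edge $e$ of
  $P_i$, if $i\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i$ and prove (b) first. We look up the label at $y$. If it
is passing, let $L'=L$ and $\eta'=\eta$. If it is reflecting, let $L'=\rho_eL$
and $\eta'=\rho_e\eta$. In both cases $L'$ is an $(i-1)$-generic line through
$y$ with normal $\eta'$, and
\[
\out_e(y)\cdot\eta=\inn_e(y)\cdot\eta'.
\]
We find the predecessor $j$ of $y$ by locating $y$ in
$P_{i-1},P_{i-2},\ldots$ in turn. The right-hand side is then an instance of (a)
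for the index $j$ in Case (A), and an instance of (b) for $j$ in Case (B).

For (a), we compute by ray shooting the maximal segment $\sigma$ of $L\cap F_i$
that contains $x$. It contains no vertex of $F_i$, so it is a chord that cuts
$F_i$ into two parts.

Suppose that $\sigma$ misses $P_i$, as it always does for $i=0$. Then $P_i$ lies
in one of the two parts. A shortest path from a point of $P_i$ to $x$ meets
$\sigma$ only at $x$, since otherwise it would run along $\sigma$ and bend at a
point of $\sigma$. So all these paths arrive at $x$ strictly from the same side
of $L$. One shortest path query, from any vertex of $P_i$, reveals the side and
thus the sign of $u_i(x)\cdot\eta$.

Now suppose that $\sigma$ meets $P_i$. Let $y$ be the point of $\sigma\cap P_i$
nearest to $x$, and let $e$ be the edge containing it. The chord continues
beyond $y$ into $P_i$, so $y$ is interior to $F_i$. We claim that $u_i\cdot\eta$
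has no zero on $xy\setminus\{y\}$. If it had a zero at $x'$, the last segment of
a last leg of $x'$ would lie on $\sigma$. This segment cannot start at a vertex
of $F_i$, so it would start in $P_i$ and contain $yx'$. Then $u_i$ would be
parallel to $L$ between $y$ and $x'$, and Lemma~\ref{lem:edge}(c) would give
$\out_e(y)\cdot\eta=0$, contrary to (b). This proves the claim. By continuity
and Lemma~\ref{lem:edge}(c), $u_i(x)\cdot\eta$ has the same sign as
$\out_e(y)\cdot\eta$, and we apply (b).

The recursion does not branch, and it spends $O(\log N)$ time on each index.
\end{proof}

\paragraph{Infinitesimal translations.}
The lines that we want to use are usually not generic. We therefore translate
them by a symbolic amount $\eps>0$, in the spirit of~\cite{EM}. The translated
line is $k$-generic for all sufficiently small $\eps$. Reflecting it, or
intersecting it with a fixed line, produces coordinates that are affine in
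$\eps$. So every branching above depends on the sign of a polynomial of constant
degree in $\eps$, which we read from its lowest nonzero coefficient. The
symbolic computation costs only a constant factor more, and it is the actual
computation for every sufficiently small $\eps>0$.

For a convex function $h$ on an edge $e$, let $h'_+$ and $h'_-$ denote its right
and left derivatives in direction $\tau_e$.

\begin{lemma}\label{lem:slope}
Suppose that the topological structures of $P_1,\ldots,P_i$ are available. Let
$h$ be the restriction of $f_{i-1}$ to an edge $e$ of $P_i$. Given any point
$y\in e$ and a number $c\in(-1,1)$, we can decide in $O(k\log N)$ time whether
$h'_+(y)<c$ and whether $h'_-(y)>c$, whenever these derivatives are defined.
\end{lemma}
\begin{proof}
By convexity, $h'_+(y)<c$ if and only if the derivative of $h$ at
$y_\eps=y+\eps\tau_e$ is less than $c$ for all small $\eps>0$. Write
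$c=\cos\beta$ with $0<\beta<\pi$, and let
$\eta=\tau_e\sin\beta-\nu_e\cos\beta$. We have
$\out_e(y_\eps)=\tau_e\cos\gamma+\nu_e\sin\gamma$ for some
$\gamma\in[0,\pi]$, and the derivative of $h$ at $y_\eps$ is $\cos\gamma$ by
Lemma~\ref{lem:edge}(b). Thus $\out_e(y_\eps)\cdot\eta=\sin(\beta-\gamma)$ has
the sign of $\cos\gamma-c$. We obtain this sign by applying
Lemma~\ref{lem:trace}(b) to the line through $y_\eps$ with normal $\eta$. The
left derivative is treated in the same way with $y-\eps\tau_e$.
\end{proof}

\section{Computing the Topological Structures}\label{sec:build}
We process $P_1,\ldots,P_k$ in order. Assume that the structures of
$P_1,\ldots,P_{i-1}$ have been computed, and let $e$ be an edge of $P_i$. We
find and sort the corners of $e$ in $O(k\log N)$ time. One application of
Lemma~\ref{lem:trace} for each interval would give the labels, but this would
take $O(k^2\log N)$ time for a single edge. We show that two applications are
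enough.

Let $L$ be the line of $e$ translated by $-\eps\nu_e$, and let $I$ be the open
segment in which $L$ meets the interior of $P_i$. Since $\eps>0$ is small, $L$
is $k$-generic. We write $f$ for $f_{i-1}$, and determine the sign of
$\nabla f\cdot\nu_e$ along $I$.

\paragraph{Crossings.}
For $x\in I$, let $j<i$ be the largest index such that $x$ is not interior to
$P_j$. Then $x$ is interior to $F_j$, and $f=f_j$ near $x$. If $x\notin P_j$,
then $\nabla f=u_j$ near $x$. Otherwise, $x$ is an ordinary point of an edge $e'$
of $P_j$. In this case we call $x$ a \emph{crossing} and $e'$ \emph{its edge}.
A crossing is reflecting or passing according to the label of $e'$ at $x$.

Each $P_j$ gives at most two crossings. We find them by intersecting $L$ with
$P_{i-1},P_{i-2},\ldots$ in turn, while maintaining the open interval of $I$
that is interior to all polygons considered so far. This gives the crossings,
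their order and their labels in $O(k\log N)$ time. The reflecting crossings cut
$I$ into open segments, which we call \emph{pieces}.

\begin{lemma}\label{lem:piece}
On each piece, $\nabla f$ is continuous and $\nabla f\cdot\nu_e$ has a constant
nonzero sign. At a reflecting crossing with edge $e'$, the limit of $\nabla f$
from either side of $e'$ points into that side or is parallel to $e'$.
\end{lemma}
\begin{proof}
At a point of $I$ that is not a crossing, $\nabla f=u_j$ is continuous, and
$u_j\cdot\nu_e\ne0$ by Lemma~\ref{lem:trace}(a). At a crossing $x$ with edge
$e'$, the limits of $\nabla f$ from the inner and outer sides of $e'$ are
$\inn_{e'}(x)$ and $\out_{e'}(x)$ by Lemma~\ref{lem:edge}. If $x$ is passing,
these limits are equal, and their inner product with $\nu_e$ is nonzero by
Lemma~\ref{lem:trace}(b). This proves the first claim. If $x$ is reflecting,
then $\inn_{e'}(x)\cdot\nu_{e'}\le0\le\out_{e'}(x)\cdot\nu_{e'}$, which is the
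second claim.
\end{proof}

\paragraph{The sign on an inner piece.}
Choose coordinates in which $L$ is horizontal, and measure angles
counterclockwise from the rightward direction. The \emph{inclination} of a
crossing is the angle in $(0,\pi)$ of the upward direction along its edge. The
following lemma is illustrated in Figure~\ref{fig:diverge}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw (0,0)--(7,0) node[right]{$L$};
\draw[very thick] (2.46,-0.66)--(1.02,1.39);
\draw[very thick] (4.54,-0.66)--(5.98,1.39);
\fill (2,0) circle (1.8pt) node[below left]{$p$};
\fill (5,0) circle (1.8pt) node[below right]{$q$};
\draw[->] (2.25,0)--++(110:1.1);
\draw[->] (3.10,0)--++(97:1.1);
\draw[->] (3.90,0)--++(83:1.1);
\draw[->] (4.75,0)--++(70:1.1);
\end{tikzpicture}
\caption{The gradients on a piece spread out, and they point away from the
reflecting edges at its ends. So these edges diverge on the side to which the
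gradients point.}
\label{fig:diverge}
\end{figure}

\begin{lemma}\label{lem:diverge}
Consider a piece whose left end $p$ and right end $q$ are reflecting crossings
with inclinations $\alpha$ and $\beta$, respectively. Then $\alpha\ne\beta$, and
$\nabla f$ points upward on the piece if and only if $\alpha>\beta$.
\end{lemma}
\begin{proof}
Suppose that $\nabla f$ points upward. Let $\theta_p,\theta_q\in[0,\pi]$ be the
angles of its limits at $p$ and $q$ from within the piece. The piece lies to the
right of the edge of $p$ and to the left of the edge of $q$. So the second claim
of Lemma~\ref{lem:piece} gives $\theta_p\le\alpha$ and $\theta_q\ge\beta$.

Since $f$ is convex on $I$, the horizontal component of $\nabla f$ is
nondecreasing from left to right. As $\nabla f$ is a unit vector, this means
$\theta_p\ge\theta_q$. If equality held, $\nabla f$ would be a constant vector
$u$ on the piece, and $u$ would not be horizontal. The lines parallel to $u$
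through the points of the piece are distinct, so one of them is $k$-generic and
avoids the crossings. This contradicts Lemma~\ref{lem:trace}(a). Hence
\[
\alpha\ge\theta_p>\theta_q\ge\beta .
\]
If $\nabla f$ points downward, the same argument applied to the mirror image in
$L$ gives $\pi-\alpha>\pi-\beta$, that is, $\alpha<\beta$.
\end{proof}

\paragraph{Labeling the intervals.}
Lemma~\ref{lem:diverge} gives the sign of $\nabla f\cdot\nu_e$ in constant time
for every piece except the first and the last. In each of these two we choose a
point $x$ that is not a crossing, find the largest $j<i$ with $x\notin P_j$, and
apply Lemma~\ref{lem:trace}(a) to $u_j(x)\cdot\nu_e$.

For all sufficiently small $\eps$, the edges, the order and the labels of the
crossings stay the same, and so do the signs of the pieces. As $\eps\to0$, a
crossing whose edge $e'$ belongs to $P_j$ tends to a point of $e\cap e'$. This
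point is an endpoint of $e\cap P_j$, because $e$ and $e'$ are not parallel. So
each piece tends to a possibly degenerate segment of $e$ bounded by corners, and
these segments cover $e$. If an ordinary point $y$ lies in the limit of a piece,
then $y-\eps\nu_e$ lies in that piece for all small $\eps$. By
Lemma~\ref{lem:edge}(a), $\inn_e(y)\cdot\nu_e$ is zero or has the sign of the
piece. We may thus label the intervals in the limit of a negative piece
reflecting, and those in the limit of a positive piece passing.

Each of the $m$ edges takes $O(k\log N)$ time, which proves the following.

\begin{lemma}\label{lem:build}
The topological structures of $P_1,\ldots,P_k$ exist. Once the fences are
preprocessed, they can be computed in $O(mk\log N)$ time and $O(mk)$ space.
\end{lemma}

\section{Computing a Shortest Tour}\label{sec:tour}
We find the contact points from last to first. The state of the algorithm is a
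\emph{target} $(i,x)$ with $x\in F_i$. It means that $x_{i+1},\ldots,x_k$ are
known, and that any points $x_1,\ldots,x_i$ realizing $f_i(x)$ complete them to
a shortest tour. We start with $(k,t)$ and stop when $i=0$. If $x\in P_i$, we
set $x_i=x$ and move to $(i-1,x)$. Otherwise we run a \emph{phase}, which
determines one or more contact points and produces a target with a smaller
index.

\subsection{Finding the Edge Where the Tour Leaves a Polygon}
Fix a target $(i,x)$ with $i\ge1$ and $x\notin P_i$. We want to minimize the
convex function $\phi=f_{i-1}+d_i(\cdot,x)$ over $P_i$. For an edge $e$ of $P_i$,
let $y_e$ be the point that minimizes $\phi$ on $e$, with ties broken by the
smallest value of $d_i(\cdot,x)$.

This point is unique. Indeed, if $\phi$ is constant on a subsegment of $e$, then
both of its convex summands are affine there. The form of the pieces of
$d_i(\cdot,x)$ then shows that its slope on the subsegment is $1$ or $-1$.

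\begin{lemma}\label{lem:oracle}
Given $y\in e$, we can decide in $O(k\log N)$ time whether $y_e$ comes before
$y$, equals $y$, or comes after $y$.
\end{lemma}
\begin{proof}
Suppose first that $\pi_i(y,x)$ begins with a segment contained in $e$. Along
this segment $d_i(\cdot,x)$ decreases at unit rate, and $\phi$ does not increase
because $f_{i-1}$ is $1$-Lipschitz. Both functions are convex, so $y_e$ lies
strictly beyond $y$ in the direction of the segment.

Otherwise, we test whether $\phi'_+(y)<0$ and whether $\phi'_-(y)>0$, omitting
the test that is undefined at an endpoint of $e$. A shortest path query at
$y+\eps\tau_e$ gives the right derivative $-c$ of $d_i(\cdot,x)$ at $y$. We have
$c<1$, as the path from $y$ does not begin along $e$. If $c=-1$, then
$\phi'_+(y)\ge0$. If $|c|<1$, the test is the one in Lemma~\ref{lem:slope}. The
left derivative is symmetric. If one of the tests succeeds, it tells on which
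side $y_e$ lies. If both fail, $y$ minimizes $\phi$ on $e$. Another minimizer
closer to $x$ would force $d_i(\cdot,x)$ to decrease at unit rate from $y$ along
$e$, which we have excluded. So $y=y_e$.
\end{proof}

We call a point $z\in\bd P_i$ an \emph{exit} if $\pi_i(z,x)$ meets $P_i$ only at
$z$. As $P_i$ is convex, this can be read from the first segment of the path.

\begin{lemma}\label{lem:exit}
There is an exit $z$ such that $z=y_e$ for every edge $e$ containing $z$. Every
such exit minimizes $\phi$ over $P_i$.
\end{lemma}
\begin{proof}
For any $z\in P_i$, the function $\phi$ does not increase along the segment
$\pi_i(z,x)\cap P_i$. So a minimizer of $\phi$ over $P_i$ that is closest to $x$
is an exit, and it has the stated property.

Conversely, let $z$ be such an exit and let $z'\in P_i$ be close to $z$. Let $y$
be the last point of $\pi_i(z',x)$ in $P_i$. Shortest paths depend continuously
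on their endpoints, so $y$ is close to $z$ and lies on an edge containing $z$.
Thus $\phi(z')\ge\phi(y)\ge\phi(z)$. A local minimum of a convex function is
global.
\end{proof}

A phase begins by testing every vertex of $P_i$ for the condition of
Lemma~\ref{lem:exit}. This takes $O(1)$ applications of Lemma~\ref{lem:oracle}
and one shortest path query per vertex. If a vertex $z$ passes the test, we set
$x_i=z$ and end the phase with the target $(i-1,z)$. Otherwise, there is an edge
$e$ such that $y_e$ is an exit in its relative interior. We cannot compute $y_e$
directly, so we first describe what we would do if it were known.

\subsection{Walking Backward along the Tour}
Let $y=y_e$ be an exit in the relative interior of $e$, and let $yv$ be the first
segment of $\pi_i(y,x)$. Its direction $w$ satisfies $w\cdot\nu_e>0$. We set
$x_i=y$ and repeat the following steps, which we call the \emph{walk}.
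\begin{enumerate}
\item If $y$ is not an ordinary point of $e$, stop with the target $(i-1,y)$.
\item If the label of $e$ at $y$ is reflecting, replace $w$ with $\rho_ew$. Let
  $j$ be the predecessor of $y$, and set $x_l=y$ for $j<l<i$.
\item In Case (B), let $y'=y$. In Case (A), let $y'$ be the first point of
  $P_j\cup\bd F_j$ after $y$ on the ray from $y$ in direction $-w$.
\item If $j=0$ or $y'\notin P_j$, stop with the target $(j,y')$. Otherwise set
  $x_j=y'$, replace $i$ and $y$ with $j$ and $y'$, let $e$ be an edge of $P_j$
  containing $y'$, and return to Step~1.
\end{enumerate}

\begin{lemma}\label{lem:walk}
The walk stops at a special point. The contact points that it sets, together
with any points realizing the value at the new target, realize the value at the
old target.
\end{lemma}
\begin{proof}
The point $y_e$ is a minimizer for $x$ by Lemma~\ref{lem:exit}. We maintain the
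invariant that $w=\out_e(y)$ whenever Step~1 finds $y$ to be ordinary. Initially,
$y$ minimizes $\phi$ in the relative interior of $e$, and since $y$ is not a
vertex of $F_i$, the derivative of $d_i(\cdot,x)$ along $e$ at $y$ is
$-w\cdot\tau_e$. So $\out_e(y)\cdot\tau_e=w\cdot\tau_e$ by
Lemma~\ref{lem:edge}(b). As $w\cdot\nu_e>0$, the invariant holds.

After Step~2 we have $w=\inn_e(y)$, the point $y$ lies in $P_l$ for $j<l<i$, and
$f_{i-1}(y)=f_j(y)$. In Case (B), $y$ lies in $P_j$ and $w=\out_{e'}(y)$ by
definition, as required.

In Case (A), $w=u_j(y)$. So the last segment of a last leg of $y$ lies on the
ray in Step~3. This segment starts in $P_j$ or at a vertex of $F_j$. It
therefore contains $y'$, and $f_j(y)=f_j(y')+\|y-y'\|$. If $y'\notin P_j$, then
$y'$ is a vertex of $F_j$. Indeed, the segment lies in $F_j$ and is transversal
to $e$, so it does not run along an edge of $F_j$ through $y$, and it can first
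touch $\bd F_j$ outside $P_j$ only at a vertex. If $y'\in P_j$ and $j=0$, then
$y'=s$. If $y'\in P_j$ and $j\ge1$, then $y'$ is a minimizer for $y$. If moreover
$y'$ is ordinary, then it is interior to $F_j$, the ray meets its edge $e'$
transversally, and $u_j=w$ between $y'$ and $y$. Lemma~\ref{lem:edge}(c) gives
$\out_{e'}(y')=w$, which restores the invariant.

The index decreases in every iteration. The walk can stop only at a corner, at
a vertex of a fence, or at $s$.
\end{proof}

\paragraph{Running the walk on an unknown point.}
We use Megiddo's parametric search~\cite{Megiddo}, with
Lemma~\ref{lem:oracle} as the decision procedure. Let $e$ be an edge whose
relative interior contains $y_e$. We regard $y\in e$ as an affine function of a
parameter $\lambda$, and keep an open segment $J\subseteq e$ that contains $y_e$.
We simulate the shortest path query for $\pi_i(y_e,x)$ and the test of whether
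$y_e$ is an exit. If it is not, we move to the next edge. For the first edge
that passes the test, we go on to simulate the walk, including the tests that
identify its final special point.

Once $v$ is known, every line followed by the walk is the image of the line
through $v$ and $y$ under a composition of reflections that does not depend on
$\lambda$. We maintain this composition, and we do not normalize direction
vectors. Each point of the walk is the intersection of such a line with a fixed
line. Hence every branching is a \emph{sign test} on a polynomial of constant
degree in $\lambda$. We resolve a test by comparing $y_e$ with the roots of the
polynomial. If one of the roots is $y_e$, we now know $y_e$ and execute the
procedure directly. Otherwise, we shrink $J$ so that the sign is constant on it.

\begin{lemma}\label{lem:param}
The point $y_e$ is identified by the time the simulated walk stops.
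\end{lemma}
\begin{proof}
Suppose not. Then all sign tests have the same outcomes for all starting points
$y$ in the open segment $J$. So all these walks have the same point $v$, apply
the same reflections, and stop at the same special point. Undoing the
reflections straightens the walk from $y$ into an extension of $vy$ beyond $y$.
Since $v$ is not on the line of $e$, different points $y\in J$ give disjoint
extensions. They cannot have a common final point.
\end{proof}

\paragraph{Analysis.}
An edge of $P_i$ is examined only in a phase with target index $i$, and there is
at most one such phase. Examining it takes $O(\log n)$ sign tests. An iteration
of the walk takes $O(\log N)$ sign tests, for a binary search among the corners,
point location in two fences, a ray-shooting query, and the intersection of a
line with a convex polygon. The predecessor and the index $\ell$ depend only on
the interval between corners. They can be found in $O(k\log m)$ time without
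further sign tests. All walks together have $O(k)$ iterations.

We thus apply Lemma~\ref{lem:oracle} a total of $O(m\log n+k\log N)$ times, at a
cost of $O(k\log N)$ each. When all contact points are known, $k+1$ shortest
path queries give the length of the tour, and they can also report its edges.
Adding the preprocessing of the fences and Lemma~\ref{lem:build}, and using
$k\le m$, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $P_1,\ldots,P_k$ be arbitrarily intersecting convex polygons with nonempty
interiors and $m$ vertices in total. Let the distinct fences have $n$ vertices
in total, and let $N=n+m$. The contact points and the length of a shortest tour
can be computed in
\[
O(n+mk\log n\log N+k^2\log^2N)\subseteq O(n+mk\log^2N)
\]
time and $O(n+mk)$ space.
\end{theorem}

\subsection{Tours without Fences}\label{sec:nofence}
When there are no fences, we can allow the regions to be unbounded or
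lower-dimensional. Choose one point in each region, and let $U$ be the length of
the tour through these points. Every tour of length at most $U$ lies in the
interior of the square of side $2U+1$ centered at $s$. We clip all regions to
this square, which adds $O(1)$ vertices to each.

A region that is a point splits the instance into two independent ones. We
replace a region that is a segment $\sigma$ with two consecutive rectangles that
lie on opposite sides of $\sigma$ and have $\sigma$ as a common side. Their union
is convex, so the segment between their two contact points meets $\sigma$.
Moving both contact points to a common point of that segment and $\sigma$ does
not lengthen the tour. Conversely, a point of $\sigma$ is a contact point for
both rectangles. So the replacement preserves the optimum. Finally, we take a
bounding box as the only fence and apply Theorem~\ref{thm:main} with $n=4$.

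\begin{corollary}
Without fences, a shortest tour of $k$ closed convex polygonal regions of total
complexity $m$ can be computed in $O(mk\log m+k^2\log^2m)$ time. The regions may
intersect, be unbounded, or have empty interiors. In particular, a shortest tour
of a sequence of $k$ segments, rays, lines or half-planes can be computed in
$O(k^2\log^2k)$ time.
\end{corollary}

\end{document}
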